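\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,left=24mm,right=24mm,top=28mm,bottom=34mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\frg}{\mathfrak g}
\newcommand{\rfrg}{\overline{\mathfrak g}}
\newcommand{\frm}{\mathfrak m}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\bsigma}{\overline{\sigma}}
\DeclareMathOperator{\im}{Im}
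\DeclareMathOperator{\age}{age}
\numberwithin{equation}{section}

\title[Arithmetic monodromy and birational contractions]
{Arithmetic monodromy and birational contractions of hyper-K\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the nilpotency indices of the $\ell$-adic and $p$-adic monodromy
operators of an arbitrary hyper-K\"ahler variety over a $p$-adic field in terms
of the birational contractions in its deformation class. This proves the
arithmetic Nagai conjecture under a geometric condition which the four known
deformation types satisfy, and so extends the theorem of
Ito--Ito--Koshikawa--Takamatsu--Zou. The proof needs no computation of the
Looijenga--Lunts--Verbitsky decomposition. It also gives the indices in odd
degrees, so that for the known types they are determined in every degree and for
every prime. Finally, we show that Nagai's conjecture over $\C$ implies its
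arithmetic analogues for every deformation type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a field of characteristic zero, complete for a discrete valuation,
whose residue field is perfect of characteristic $p>0$. Let $X$ be a
hyper-K\"ahler variety of dimension $2n$ over $K$. For a prime $\ell\neq p$, we
write $N_{\ell,d}$ for the monodromy operator on
$H^d_{\mathrm{\acute et}}(X_{\overline K},\Q_\ell)$, and we write $N_{p,d}$ for
the one on $D_{\mathrm{pst}}(H^d_{\mathrm{\acute et}}(X_{\overline K},\Q_p))$.
The \emph{nilpotency index} $\nu(N)$ of a nilpotent operator $N$ is the least
$m\geq0$ with $N^{m+1}=0$. The number $\nu(N_{\ell,2})$ is $0$, $1$ or $2$,
independently of $\ell$, and $X$ is accordingly said to have Type I, II or III
reduction \cite[Section 5]{IIKTZ}. We are concerned with the indices in higher
degrees.

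\subsection{The arithmetic Nagai conjecture and the main results}

Nagai \cite[Conjecture 5.1]{Nagai} predicted that $\nu(N_{2i})=i\nu(N_2)$ for
$0\leq i\leq n$ in every degeneration of complex hyper-K\"ahler varieties over a
disk. Ito--Ito--Koshikawa--Takamatsu--Zou proposed the following counterpart.

\begin{conj}[{\cite[Conjectures 1.3 and 1.4]{IIKTZ}}]\label{conj:Nagai}
We have $\nu(N_{\ell,2i})=i\nu(N_{\ell,2})$ for all $0\leq i\leq n$ and all
primes $\ell$, including $\ell=p$.
\end{conj}

Their main result \cite[Theorem 1.5]{IIKTZ} is that Conjecture~\ref{conj:Nagai}
holds when $X$ is of $K3^{[n]}$-, $\Kum_n$-, $\OG_6$- or $\OG_{10}$-type. For
Type I and Type III reduction this hypothesis is no longer needed, by
\cite{IIKTZ} and the later work of Tang--Zou \cite{TZ} and Ito--Zou \cite{IZ}.
For Type II reduction, the proof rests on the Looijenga--Lunts--Verbitsky (LLV)
decompositions of the four types, which Green--Kim--Laza--Robles \cite{GKLR}
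computed one by one. We replace this input by a geometric argument that applies
to every deformation type.

\begin{defn}\label{def:index}
Let $M$ be a complex hyper-K\"ahler manifold of dimension $2n$. An integer
$0\leq k\leq n$ is a \emph{contraction index} of $M$ if there are a projective
hyper-K\"ahler manifold $Y$ deformation equivalent to $M$, a birational morphism
$\pi\colon Y\to\overline Y$ onto a normal projective variety, and an irreducible
subvariety $E\subset Y$ with
\[
\dim E=n+k,\qquad \dim\pi(E)=2k.
\]
The identity map shows that $n$ is a contraction index. Let $k(r)$ be the least
contraction index that is at least $r$. The \emph{contraction defect} of $M$ is
\[
\delta(M)=\max_{1\leq r\leq n/3}\ \min\{k(r)-r,\ n-3r\},
\]
where $r$ runs over integers, and $\delta(M)=0$ if $n\leq2$.
\end{defn}

Thus $\delta(M)\leq1$ means that, for each integer $1\leq r\leq(n-2)/3$, at least
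one of $r$ and $r+1$ is a contraction index.

We descend $X$ to a finitely generated subfield of $K$, embed that subfield in
$\C$, and call the resulting complex variety $X_\C$. We put
$\delta(X)=\delta(X_\C)$. The results below hold for any choice of $X_\C$.

\begin{thm}\label{thm:main}
Let $X$ be a hyper-K\"ahler variety of dimension $2n$ over $K$, and let $\ell$ be
any prime, including $\ell=p$.
\begin{enumerate}
\item If $X$ has Type II reduction, then
\[
\nu(N_{\ell,d})\leq\frac{d+\delta(X)}{2}\qquad\text{for all }0\leq d\leq 2n.
\]
\item If $\delta(X)\leq1$, then Conjecture~\ref{conj:Nagai} holds for $X$.
\end{enumerate}
\end{thm}

We have $\delta=0$ for the types $K3^{[n]}$, $\Kum_n$ and $\OG_6$, and
$\delta\leq1$ for $\OG_{10}$ (Proposition~\ref{prop:known}). Hence
Theorem~\ref{thm:main} contains \cite[Theorem 1.5]{IIKTZ}. Its hypothesis can be
checked without knowing the deformation type or the Betti numbers. For instance,
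it is enough that some deformation of $X_\C$ be a resolution of a variety with
one quotient singularity $\C^{2n}/G$ at which the symplectic reflections of $G$
have a common fixed space of dimension at most $4$
(Proposition~\ref{prop:quotient}).

The bound in Theorem~\ref{thm:main} also applies in odd degrees.

\begin{thm}\label{thm:odd}
Assume that $b_2(X)\geq4$ and $b_3(X)\neq0$. For every prime $\ell$ and every
$1\leq i\leq n-1$, we have
\[
\nu(N_{\ell,2i+1})=
\begin{cases}
0&\text{if $X$ has Type I reduction,}\\
i&\text{if $X$ has Type II reduction and $\delta(X)=0$,}\\
2i-1&\text{if $X$ has Type III reduction.}
\end{cases}
\]
\end{thm}

The main point here is the Type II formula, which \cite[Section 7.3]{IIKTZ} treats
only in degree $3$. The Type III formula is proved there for $\ell=p$, following
Soldatenkov \cite{Sol}. Among the known types only $\Kum_n$ has odd cohomology,
and it has $b_3\neq0$ and $\delta=0$. Together with Poincar\'e duality, the two
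theorems therefore give $\nu(N_{\ell,d})$ for all $d$ and $\ell$ for the four
known types.

Our last result makes no assumption on contractions.

\begin{thm}\label{thm:complex}
Let $X$ be a hyper-K\"ahler variety over $K$.
\begin{enumerate}
\item If $H^2(X_\C,\Q)$ has no totally isotropic plane for the
Beauville--Bogomolov--Fujiki form, then Conjecture~\ref{conj:Nagai} holds
for $X$.
\item If Nagai's conjecture holds for complex projective degenerations in the
deformation class of $X_\C$, then Conjecture~\ref{conj:Nagai} holds for $X$.
\end{enumerate}
\end{thm}

\subsection{General remarks on the proof and on related work}

By \cite[Theorem 5.2]{GKLR} and \cite[Theorem 7.1]{IIKTZ}, the Type II case
amounts to the inequality $\mu_0+\mu_1+\mu_2\leq n$ for the highest weights $\mu$
of the even cohomology. Huybrechts--Mauri \cite{HM} studied this condition
through the perverse filtration of an isotropic class $\eta$. In a similar
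spirit, we read it as the statement that $\eta^{n-r}$ annihilates the even
classes of type $(s,t)$ with $|s-t|>2r$.

We first prove a statement of this kind for the class of a contracted subvariety,
using a vanishing theorem of Kaledin \cite{Kal}. The classes with this
annihilation property form a module over $\so(H^{1,1})$. The contracted
subvariety is algebraically coisotropic in the sense of Voisin \cite{Voi}, and
this forces the module to contain a power of $\eta$. The result is the inequality
$2\mu_2\leq k+r$, where $r=n-\mu_0-\mu_1$ and $k\geq r$ is a contraction index
(Theorem~\ref{thm:weights}). Since $\mu_2$ is an integer in even cohomology, the
index $k=r+1$ works as well as $k=r$. This is how $\OG_{10}$ is covered.

\begin{rem}
We do not prove Conjecture~\ref{conj:Nagai} in full, because we cannot show that
$\delta\leq1$ for every deformation type. There has been recent work on the
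classification of hyper-K\"ahler manifolds through Lagrangian fibrations; see
Fu--Wang--Zheng \cite{FWZ}, and the note in \cite{JS}, which presents the ideas
behind a classification for $b_2\geq5$. If that classification leaves only the
four known types, then the Type II case of the conjecture follows from it and
\cite{IIKTZ}. Our arguments use neither classification results nor the existence
of Lagrangian fibrations.
\end{rem}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} expresses nilpotency indices in terms of weights of the
LLV Lie algebra. Section~\ref{sec:contr} studies contracted subvarieties and gives
examples of contraction indices. The bound on highest weights is proved in
Section~\ref{sec:weights}, and the three theorems above in
Section~\ref{sec:nagai}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Looijenga--Lunts--Verbitsky Lie algebras}\label{subsec:LLV}

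Let $Y$ be a complex hyper-K\"ahler manifold of dimension $2n$ with $b_2\geq4$.
We write $H^d=H^d(Y,\C)$ and denote the Beauville--Bogomolov--Fujiki form by $q$.
We normalize the symplectic form $\sigma$ by $q(\sigma,\bsigma)=1$. The space
$H^{s,0}$ is zero for odd $s$, and is spanned by $\sigma^{s/2}$ for even
$s\leq 2n$. We use the following facts; see \cite{Ver,LL} and
\cite[Section 2]{GKLR}.

\begin{itemize}
\item The LLV Lie algebra $\frg\simeq\so(b_2+2,\C)$ acts on $H^\bullet$. It
depends only on the graded algebra $H^\bullet$, so the decomposition of
$H^\bullet$ into irreducible $\frg$-modules $V_\mu$ is a deformation invariant.
\item The reduced LLV Lie algebra $\rfrg\simeq\so(H^2)$ is a subalgebra of
$\frg$. It acts by derivations of degree zero, and it contains the operator which
is $s-t$ on $H^{s,t}$. In particular $\frm=\so(H^{1,1})$ acts by derivations
preserving each $H^{s,t}$.
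\item The subalgebra generated by $H^2$ is the irreducible module
$V_{(n,0,\dots,0)}$. A nonzero isotropic class $x\in H^2$ satisfies $x^n\neq0$
and $x^{n+1}=0$.
\end{itemize}

We choose a Cartan subalgebra of $\frg$, with standard coordinates
$\lambda=\sum_{j\geq0}\lambda_j\epsilon_j$ on its dual, so that a vector of
weight $\lambda$ lies in $H^{s,t}$ with
\begin{equation}\label{eq:coordinates}
\lambda_0=\frac{s+t}{2}-n,\qquad \lambda_1=\frac{s-t}{2}.
\end{equation}
Its weight for $\rfrg$ is $(\lambda_1,\lambda_2,\dots)$, and its weight for
$\frm$ is $(\lambda_2,\dots)$. The coordinates of a weight are all in $\Z$ or all
in $\frac12+\Z$. By \eqref{eq:coordinates}, they are integers exactly in even
degrees.

The class $\sigma$ has $\rfrg$-weight $\epsilon_1$. Let $\eta\in H^{1,1}$ be a
nonzero vector of $\rfrg$-weight $\epsilon_2$; it is isotropic. Cup products with
$\sigma$ and $\eta$ are root vectors of $\frg$ for $\epsilon_0+\epsilon_1$ and
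$\epsilon_0+\epsilon_2$. So, for a nonzero vector $v$ of weight $\lambda$ and an
integer $m\geq0$, the representation theory of $\mathfrak{sl}_2$ gives
\begin{equation}\label{eq:sl2}
\sigma^mv\neq0\ \text{ if }m\leq-\lambda_0-\lambda_1,\qquad
\eta^mv\neq0\ \text{ if }m\leq-\lambda_0-\lambda_2.
\end{equation}

Suppose that $b_2\geq5$. The Weyl group then realizes every signed permutation of
$(\lambda_0,\lambda_1,\lambda_2)$, possibly with a change of sign of $\lambda_3$.
A highest weight satisfies $\mu_0\geq\mu_1\geq\mu_2\geq0$. Every weight $\lambda$
of $V_\mu$ lies in the convex hull of the Weyl orbit of $\mu$, so
\begin{equation}\label{eq:convex}
|\lambda_0|+|\lambda_1|+|\lambda_2|\leq\mu_0+\mu_1+\mu_2.
\end{equation}

\begin{lem}[cf.~{\cite[Proposition 2.34]{GKLR}}]\label{lem:r}
Assume that $b_2\geq5$, and let $V_\mu\subset H^\bullet$ be an irreducible
submodule. Then $r(\mu)=n-\mu_0-\mu_1$ is a non-negative integer, and
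$2\mu_2\leq n-r(\mu)$. If $r(\mu)=0$, then $\mu_2=0$.
\end{lem}

\begin{proof}
There is a weight vector in $V_\mu$ with $(\lambda_0,\lambda_1)=(-\mu_0,\mu_1)$.
By \eqref{eq:coordinates} it lies in some $H^{s,t}$ with $t=r(\mu)$. If $t=0$, it
is a multiple of a power of $\sigma$, and so $\mu=(n,0,\dots,0)$. Finally,
$2\mu_2\leq\mu_0+\mu_1=n-r(\mu)$.
\end{proof}

\subsection{Monodromy operators}

Let $X$ be a hyper-K\"ahler variety over $K$. Write $H^\bullet_\ell$ for its
$\ell$-adic cohomology if $\ell\neq p$, and for $D_{\mathrm{pst}}$ of its $p$-adic
cohomology if $\ell=p$. Over a common algebraically closed extension of the
coefficient fields, the comparison theorems identify the graded algebras
$H^\bullet_\ell$ and $H^\bullet(X_\C,\C)$, and hence their LLV Lie algebras
\cite[Section 3]{IIKTZ}. We use this identification from now on.

\begin{prop}[\cite{IIKTZ,IZ}]\label{prop:monodromy}
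Let $\ell$ be any prime.
\begin{enumerate}
\item If $b_2(X)=3$, then $N_{\ell,2i}=0$ for all $i$.
\item If $b_2(X)\geq4$, then $N_\ell=(N_{\ell,d})_d$ belongs to $\rfrg$.
\item For Type II reduction, $b_2(X)\geq5$ and $N_{\ell,2}$ has Jordan type
$(2,2,1,\dots,1)$. For Type III reduction, it has Jordan type $(3,1,\dots,1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (3), and the vanishing of $N_{\ell,2}$ when $b_2=3$, are
\cite[Theorem 5.2 and Lemma 5.5]{IIKTZ}. For $\ell=p$, parts (1) and (2) are
\cite[Theorem 6.3]{IIKTZ}.

Let $\ell\neq p$. The Mumford--Tate conjecture holds for the total cohomology of
every hyper-K\"ahler variety over a field finitely generated over $\Q$
\cite[Section 2.2]{IZ}. We apply it to a model of $X$, as in
\cite[Section 4.1]{IIKTZ}. An open subgroup of the Galois group of $K$ then acts
through the Mumford--Tate group, whose Lie algebra lies in the sum of $\rfrg$ and
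the line spanned by the degree operator. Since $N_{\ell,2}$ has trace zero, we
get $N_\ell\in\rfrg$. This proves (2). It also proves (1), because $\rfrg$ acts
faithfully on $H^2$.
\end{proof}

\begin{cor}\label{cor:index}
Assume that $H^d(X_\C,\C)\neq0$, and let $\lambda$ run over its weights. Then
\[
\nu(N_{\ell,d})=
\begin{cases}
\max_\lambda(\lambda_1+\lambda_2)&\text{for Type II reduction,}\\
\max_\lambda 2\lambda_1&\text{for Type III reduction.}
\end{cases}
\]
\end{cor}

\begin{proof}
Complete $N_\ell$ to an $\mathfrak{sl}_2$-triple in $\rfrg$. On any
representation, the nilpotency index of $N_\ell$ is the largest eigenvalue of the
neutral element. By Proposition~\ref{prop:monodromy}(3), the nonzero eigenvalues
of that element on $H^2$ are $1,1,-1,-1$ in Type II, and $2,-2$ in Type III. In
both cases $0$ is also an eigenvalue, so the eigenvalues determine its conjugacy
class under $\mathrm{SO}(H^2)$. It is therefore conjugate to the element of the
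Cartan subalgebra on which $\lambda$ takes the value $\lambda_1+\lambda_2$,
respectively $2\lambda_1$.
\end{proof}

\section{Birational contractions}\label{sec:contr}

\subsection{Contracted subvarieties}

Let $Y$ be a complex projective hyper-K\"ahler manifold of dimension $2n$, and let
$\pi\colon Y\to\overline Y$ be a birational morphism onto a normal projective
variety. Let $h\in H^{1,1}$ be the pullback of a very ample class. It is big and
nef, so $q(h)>0$.

We use two results of Kaledin \cite[Lemmas 2.10 and 2.11]{Kal}. The map $\pi$ is
semismall, that is, $\dim Y\times_{\overline Y}Y=2n$, and
$R^t\pi_*\Omega^s_Y=0$ for $s+t>2n$. Since $\sigma$ gives an isomorphism
$\Omega^s_Y\simeq\Omega_Y^{2n-s}$, we obtain
\begin{equation}\label{eq:amplitude}
R^t\pi_*\Omega^s_Y=0\qquad\text{for }t>s.
\end{equation}
In particular $R\pi_*\cO_Y=\cO_{\overline Y}$. The next lemma is a variant of
Kaledin's theorem that the fibers of $\pi$ have cohomology of Tate type
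\cite[Theorem 2.12]{Kal}.

\begin{lem}\label{lem:vanishing}
Let $W\subset Y$ be an irreducible subvariety. Then $[W]\cdot H^{s,t}=0$ whenever
$|s-t|>\dim\pi(W)$.
\end{lem}

\begin{proof}
Let $\widetilde W$ be a projective resolution of $W$, with its map
$\iota\colon\widetilde W\to Y$. Since $[W]\cdot u=\iota_*\iota^*u$, it suffices
to show that $\iota^*$ vanishes on $H^{s,t}$. By complex conjugation we may assume
that $t>s+\dim\pi(W)$.

The map $\iota^*\colon H^t(Y,\Omega^s_Y)\to H^t(\widetilde W,\Omega^s_{\widetilde W})$
is obtained by taking hypercohomology on $\overline Y$ of a morphism
\[
R\pi_*\Omega^s_Y\longrightarrow C=R(\pi\iota)_*\Omega^s_{\widetilde W}.
\]
By \eqref{eq:amplitude}, this morphism factors through $\tau_{\leq s}C$. The
cohomology sheaves of $\tau_{\leq s}C$ lie in degrees at most $s$ and are
supported on $\pi(W)$. Its hypercohomology therefore vanishes in degrees greater
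than $s+\dim\pi(W)$.
\end{proof}

\begin{lem}\label{lem:nonvanishing}
Let $E\subset Y$ be an irreducible subvariety with $\dim E=n+k$ and
$\dim\pi(E)=2k$. Then there is an isotropic class $x\in H^{1,1}$ with
\[
\int_E x^{n-k}(\sigma\bsigma)^k\neq0.
\]
\end{lem}

\begin{proof}
Choose projective resolutions $\widetilde E$ of $E$ and $Z$ of $\pi(E)$ such that
$\pi$ induces a morphism $g\colon\widetilde E\to Z$. We have
$H^2(Y,\cO_Y)=H^2(\overline Y,\cO_{\overline Y})$, so the pullback of $\bsigma$
to $\widetilde E$ comes from $H^2(Z,\cO_Z)$. By conjugation, the pullback of
$\sigma$ is $g^*\tau$ for a holomorphic $2$-form $\tau$ on $Z$.

On a subspace of dimension $n+k$ of a symplectic space of dimension $2n$, the
symplectic form has rank at least $2k$. Hence $\tau^k\neq0$, and
$c=\int_Z(\tau\overline\tau)^k$ is nonzero. Let $F$ be a general fiber of $g$; it
has dimension $n-k$. Integration along the fibers gives
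\[
\int_E x^{n-k}(\sigma\bsigma)^k=c\int_Fx^{n-k}\qquad\text{for all }x\in H^{1,1}.
\]
Let $\omega$ be a K\"ahler class. As $q(h)\neq0$, there is $a\in\C$ for which
$x=\omega+ah$ is isotropic. Since $h|_F=0$, we have
$\int_Fx^{n-k}=\int_F\omega^{n-k}$. This is positive, because the general fiber
$F$ maps birationally onto its image in $Y$.
\end{proof}

\subsection{Examples of contraction indices}

\begin{prop}\label{prop:known}
We have $\delta=0$ for the types $K3^{[n]}$, $\Kum_n$ and $\OG_6$, and
$\delta\leq1$ for $\OG_{10}$.
\end{prop}

\begin{proof}
For a smooth surface, the fiber of the Hilbert--Chow morphism over a cycle of
degree $m$ supported at exactly $j$ points has dimension $m-j$.

Let $S$ be a projective K3 surface and $1\leq k\leq n$. The cycles of degree $n$
supported at $k$ points form a locus of dimension $2k$, over which $S^{[n]}$ has
fibers of dimension $n-k$. On an abelian surface, the cycles of degree $n+1$ and
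sum zero supported at $k+1$ points also form a locus of dimension $2k$, with
fibers of dimension $n-k$. So every $1\leq k\leq n$ is a contraction index for
$K3^{[n]}$ and for $\Kum_n$.

For $\OG_6$ we have $n=3$. Only $r=1$ occurs in Definition~\ref{def:index}, and
there $n-3r=0$.

For $\OG_{10}$ we have $n=5$, and again only $r=1$ occurs. O'Grady's singular
moduli space has a deepest stratum of dimension $4$, over which the fibers of the
symplectic resolution are three-dimensional quadrics \cite{OG,LS}. Thus $2$ is a
contraction index, and $k(1)-1\leq1$.
\end{proof}

The next criterion involves a single point of the contracted variety. Recall that
a \emph{symplectic reflection} is a symplectic transformation of finite order
whose fixed space has codimension $2$.

\begin{prop}\label{prop:quotient}
Let $\pi\colon Y\to\overline Y$ be as above. Suppose that the analytic germ of
$\overline Y$ at some point is $(V/G,0)$, where $V=\C^{2n}$ and
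$G\subset\mathrm{Sp}(V)$ is finite. Let $2k_0$ be the dimension of the common
fixed space of the symplectic reflections in $G$. Then every $k_0\leq k\leq n$ is
a contraction index of $Y$. In particular, $\delta(Y)=0$ if $k_0\leq1$, and
$\delta(Y)\leq1$ if $k_0\leq2$.
\end{prop}

\begin{proof}
Put $c=n-k$. The fixed space of a subgroup of $G$ is symplectic, so adjoining one
reflection lowers its dimension by $0$ or $2$. We can therefore choose reflections
$s_1,\dots,s_c\in G$ whose common fixed space $V'$ has codimension $2c$. The
planes $\im(s_i-1)=(V^{s_i})^\perp$ are then linearly independent.

The element $g=s_1\cdots s_c$ has fixed space $V'$. Indeed, if $gv=v$, then
\[
s_1^{-1}v-v=s_2\cdots s_cv-v\in\im(s_1-1)\cap\sum_{i\geq2}\im(s_i-1)=0,
\]
and we conclude by induction on $c$. The eigenvalues of $g$ come in inverse pairs,
so its age is $c$.

The resolution $\pi$ is crepant. By the McKay correspondence \cite{Bat,DL}, its
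fiber over a point with isotropy group $G'$ has Hodge--Deligne polynomial
$\sum(uv)^{\age(g')}$, where $g'$ runs over the conjugacy classes of $G'$. Over
the image of $V'$, the fibers of $\pi$ thus have dimension at least $c$. Hence the
closed set of points of $\overline Y$ with fiber dimension at least $c$ has a
component $Z$ of dimension at least $2k$. By semismallness, $\dim Z=2k$ and the
general fiber over $Z$ has dimension $c$. A suitable component of $\pi^{-1}(Z)$
then has dimension $n+k$ and maps onto $Z$.
\end{proof}

\section{Contractions and Looijenga--Lunts--Verbitsky weights}\label{sec:weights}

In this section $b_2\geq5$, and we use the notation of Section~\ref{subsec:LLV}.

\subsection{Powers of an isotropic class}

Let $\cQ\subset H^{1,1}$ be the cone of isotropic classes. Since
$\dim H^{1,1}\geq3$, the graded ring $\C[\cQ]$ is a domain. Its part
$\C[\cQ]_j$ of degree $j$ is the irreducible $\frm$-module with highest weight
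$j\epsilon_2$. For $0\leq j\leq n$ and $\alpha\in H^{j,j}$, we define
$P_\alpha\in\C[\cQ]_j$ by
\[
P_\alpha(x)=\int_Y\alpha\,x^j(\sigma\bsigma)^{n-j}.
\]
The Lie algebra $\frm$ acts by derivations and annihilates $\sigma$, $\bsigma$
and $H^{4n}$. So the map $\alpha\mapsto P_\alpha$ is $\frm$-equivariant.

\begin{lem}\label{lem:product}
Let $0\leq j<n$, $\alpha\in H^{j,j}$ and $h\in H^{1,1}$. Then
\[
P_{h\alpha}(x)=\frac{j+1}{n-j}\,q(h,x)\,P_\alpha(x).
\]
In particular, if $h\neq0$ and $P_\alpha\neq0$, then $P_{h\alpha}\neq0$.
\end{lem}

\begin{proof}
For $x\in\cQ$, all linear combinations of $x$ and $\sigma$ are isotropic. Hence
$x^{j+1}\sigma^{n-j}=0$. Consider the element $D\in\rfrg$ which acts on $H^2$ by
\[
D(y)=q(\bsigma,y)h-q(h,y)\bsigma.
\]
We have $D(\sigma)=h$ and $D(x)=-q(h,x)\bsigma$. Applying the derivation $D$ to
the relation above gives
\[
(n-j)\,h\,x^{j+1}\sigma^{n-j-1}=(j+1)\,q(h,x)\,x^j\sigma^{n-j}\bsigma.
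\]
Multiply by $\alpha\bsigma^{\,n-j-1}$ and integrate to obtain the formula. The
last assertion holds because $\C[\cQ]$ is a domain and $\cQ$ spans $H^{1,1}$.
\end{proof}

\begin{prop}\label{prop:isotropic}
Let $0\leq j\leq n$ and $w\geq0$. Suppose that $\alpha\in H^{j,j}$ satisfies
$P_\alpha\neq0$, and that $\alpha\cdot H^{s,t}=0$ whenever $|s-t|>w$. Then
$\eta^j\cdot H^{s,t}=0$ whenever $|s-t|>w$.
\end{prop}

\begin{proof}
Let $I\subset H^{j,j}$ be the subspace of classes that annihilate every $H^{s,t}$
with $|s-t|>w$. If $\beta\in I$, $D\in\frm$ and $u$ lies in such an $H^{s,t}$,
then
\[
D(\beta)u=D(\beta u)-\beta D(u)=0.
\]
So $I$ is an $\frm$-submodule.

The equivariant map $P\colon I\to\C[\cQ]_j$ is nonzero, hence surjective. Thus $I$
contains a nonzero vector of $\frm$-weight $j\epsilon_2$. As $\lambda_1=0$ on
$H^{j,j}$, its $\rfrg$-weight is also $j\epsilon_2$.

The weights $j\epsilon_2$ and $j\epsilon_1$ are conjugate under the Weyl group of
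$\rfrg$, so they have the same multiplicity in $H^{2j}$. The weight space of
$j\epsilon_1$ is contained in $H^{2j,0}$, which is a line. The weight space of
$j\epsilon_2$ is therefore spanned by the nonzero class $\eta^j$. We conclude that
$\eta^j\in I$.
\end{proof}

\subsection{The bound on highest weights}

\begin{thm}\label{thm:weights}
Let $M$ be a complex hyper-K\"ahler manifold of dimension $2n$ with $b_2\geq5$.
Let $V_\mu$ be an irreducible LLV summand of $H^\bullet(M,\C)$, and put
$r=n-\mu_0-\mu_1$. For every contraction index $k\geq r$ of $M$, we have
\[
2\mu_2\leq k+r.
\]
\end{thm}

\begin{proof}
Choose $\pi\colon Y\to\overline Y$ and $E$ as in Definition~\ref{def:index}. By
deformation invariance, $V_\mu$ occurs in $H^\bullet(Y,\C)$. Let $h$ be the
pullback of a very ample class on $\overline Y$, and put
\[
\alpha=h^{k-r}[E]\in H^{n-r,n-r}.
\]
Lemma~\ref{lem:nonvanishing} says that $P_{[E]}\neq0$. Applying
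Lemma~\ref{lem:product} $k-r$ times, we get $P_\alpha\neq0$.

The class $\alpha$ is represented by the intersection of $E$ with the preimages of
$k-r$ general hyperplanes. Each component of this cycle has image in
$\overline Y$ of dimension at most $2k-(k-r)=k+r$. By Lemma~\ref{lem:vanishing}
and Proposition~\ref{prop:isotropic},
\begin{equation}\label{eq:annihilate}
\eta^{n-r}\cdot H^{s,t}=0\qquad\text{for }|s-t|>k+r.
\end{equation}

The Weyl orbit of $\mu$ contains a weight $\lambda$ with
$(\lambda_0,\lambda_1,\lambda_2)=(-\mu_0,\mu_2,-\mu_1)$. Let $v\in V_\mu$ be a
nonzero vector of this weight. Since $-\lambda_0-\lambda_2=n-r$, we have
$\eta^{n-r}v\neq0$ by \eqref{eq:sl2}. By \eqref{eq:coordinates}, the Hodge type
$(s,t)$ of $v$ satisfies $s-t=2\mu_2$. Now \eqref{eq:annihilate} gives
$2\mu_2\leq k+r$.
\end{proof}

\begin{cor}\label{cor:weights}
With $M$ as above, every weight $\lambda$ of $H^\bullet(M,\C)$ satisfies
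\[
|\lambda_0|+|\lambda_1|+|\lambda_2|\leq n+\frac{\delta(M)}2.
\]
\end{cor}

\begin{proof}
By \eqref{eq:convex}, it suffices to show that $2\mu_2-2r\leq\delta(M)$ for every
summand $V_\mu$, where $r=r(\mu)$. If $r=0$ or $r>n/3$, then $2\mu_2-2r\leq0$ by
Lemma~\ref{lem:r}. If $1\leq r\leq n/3$, then Lemma~\ref{lem:r} and
Theorem~\ref{thm:weights} give
\[
2\mu_2-2r\leq\min\{n-3r,\ k(r)-r\}\leq\delta(M).\qedhere
\]
\end{proof}

\section{Arithmetic analogue of Nagai's conjecture}\label{sec:nagai}

We return to a hyper-K\"ahler variety $X$ of dimension $2n$ over $K$.

\subsection{Proof of Theorem \ref{thm:main}}

Suppose that $X$ has Type II reduction, so that $b_2(X)\geq5$. For $d\leq2n$, a
weight $\lambda$ of $H^d$ has $|\lambda_0|=n-d/2$. Corollary~\ref{cor:weights}
gives
\[
\lambda_1+\lambda_2\leq\frac{d+\delta(X)}{2},
\]
and part (1) follows from Corollary~\ref{cor:index}.

For part (2), let $0\leq i\leq n$. If $X$ has Type I reduction, then
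$N_{\ell,2i}=0$ by Proposition~\ref{prop:monodromy}, since $\rfrg$ acts faithfully
on $H^2$.

In the other two cases, the nonzero class $\sigma^i\in H^{2i}$ has
$(\lambda_1,\lambda_2)=(i,0)$. So $\nu(N_{\ell,2i})\geq i\nu(N_{\ell,2})$ by
Corollary~\ref{cor:index}. In Type III, the reverse inequality holds because
$\lambda_1\leq i$ on $H^{2i}$. In Type II with $\delta(X)\leq1$, part (1) bounds
the integer $\nu(N_{\ell,2i})$ by $i+\frac12$, and hence by $i$. \qed

\begin{rem}
Fewer contractions are needed in a fixed degree. Suppose that $X$ has Type II
reduction and $\nu(N_{\ell,2i})>i$ for some $i\leq n$. By \eqref{eq:convex}, some
$V_\mu$ meeting $H^{2i}$ has $\mu_2\geq r+1$, where $r=r(\mu)\geq1$. Then
\[
i\geq n-\mu_0=r+\mu_1\geq2r+1,\qquad n=r+\mu_0+\mu_1\geq3r+2.
\]
By Theorem~\ref{thm:weights}, neither $r$ nor $r+1$ is a contraction index.
Consequently, a single contraction of index $1$ or $2$ proves
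Conjecture~\ref{conj:Nagai} in degrees at most $8$, and in all degrees when
$\dim X\leq14$.
\end{rem}

\begin{rem}\label{rem:complex}
For a complex projective degeneration, the logarithm of the monodromy also lies in
$\rfrg$, and its Jordan type on $H^2$ is as in
Proposition~\ref{prop:monodromy}(3); see \cite{Sol} and
\cite[Sections 4 and 5]{GKLR}. The formulas of Corollary~\ref{cor:index} hold for
it with the same proof. In particular, Nagai's original conjecture holds in every
deformation class with $\delta\leq1$.
\end{rem}

\subsection{Nilpotency indices in odd degrees}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
In Type I we have $N_\ell=0$ by Proposition~\ref{prop:monodromy}(2).

For the other types, note that $H^{3,0}=0$ and $b_3\neq0$. So there is a nonzero
weight vector $v\in H^{2,1}$. Its weight satisfies
\[
\lambda_0=\tfrac32-n,\qquad\lambda_1=\tfrac12,\qquad\lambda_2\in\tfrac12+\Z.
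\]
For $1\leq i\leq n-1$, the class $\sigma^{i-1}v\in H^{2i+1}$ is nonzero by
\eqref{eq:sl2}. Its weight has $\lambda_1=i-\frac12$ and the same $\lambda_2$
as $v$.

In Type III, Corollary~\ref{cor:index} gives $\nu(N_{\ell,2i+1})\geq2i-1$.
Equality holds because $H^{2i+1,0}=0$, so that $2\lambda_1\leq2i-1$ on $H^{2i+1}$.

In Type II we have $b_2\geq5$. Using the Weyl group, we can choose $v$ with
$\lambda_2\geq\frac12$. Corollary~\ref{cor:index} then gives
$\nu(N_{\ell,2i+1})\geq i$. If $\delta(X)=0$, Theorem~\ref{thm:main}(1) bounds this
integer by $i+\frac12$, so it equals $i$.
\end{proof}

\subsection{Comparison with complex degenerations}

The link with degenerations over $\C$ is the following local-to-global statement.
It is in the spirit of Morita's conjecture, which relates bad reduction of an
abelian variety to rational unipotent elements in its Mumford--Tate group.

\begin{prop}\label{prop:plane}
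If $X$ has Type II reduction, then $H^2(X_\C,\Q)$ contains a totally isotropic
plane.
\end{prop}

\begin{proof}
The form $q$ has signature $(3,b_2-3)$, and $b_2\geq5$. By Meyer's theorem, an
indefinite rational quadratic form of rank at least $5$ is isotropic. If
$b_2\geq7$, two applications of this theorem split off two hyperbolic planes.

Suppose that $b_2\in\{5,6\}$. Let $P\subset H^2(X_\C,\Q)$ be the orthogonal
complement of an ample class defined on the chosen model of $X$. It has signature
$(2,2)$ or $(2,3)$, so $P\otimes\R$ contains a totally isotropic plane. For
$\ell\neq p$, the operator $N_{\ell,2}$ is skew for $q$ and annihilates the ample
class. It has square zero and rank $2$. Its image is therefore a totally isotropic
plane in $P\otimes\Q_\ell$.

Let $U$ be the rational hyperbolic plane, and let $a\in\Q^\times$ represent the
determinant of $P$. Put $P'=U^{\oplus2}$ if $P$ has rank $4$, and
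$P'=U^{\oplus2}\oplus\langle a\rangle$ if it has rank $5$. We have shown that $P$
and $P'$ are isometric at every place of $\Q$ other than $p$.

In rank $4$, the number $a$ is thus positive with even valuation at every
$\ell\neq p$. Its square class is $1$ or $p$. It is a square in every $\Q_\ell$
with $\ell\neq p$, so its class is $1$. In both ranks, then, $P$ and $P'$ have the
same determinant. By Hilbert reciprocity their Hasse invariants agree at $p$ as
well. The Hasse--Minkowski theorem now gives $P\simeq P'$; see
\cite[Chapter IV]{Serre}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
The proof of Theorem~\ref{thm:main}(2) used the assumption on $\delta(X)$ only in
Type II. Part (1) therefore follows from Proposition~\ref{prop:plane}. For part
(2) we may assume that $X$ has Type II reduction, and we choose a totally
isotropic plane $I\subset H^2(X_\C,\Q)$.

We construct a complex degeneration of Type II, much as \cite{Sol} constructs
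degenerations of Type III. The space $I^\perp/I$ has signature $(1,b_2-5)$, so
there is an integral class $h\in I^\perp$ with $q(h)>0$. By surjectivity of the
period map and the projectivity criterion \cite{Huy}, some deformation $Y$ of
$X_\C$ has Picard number one, with $h$ or $-h$ ample.

By \cite[Section 3.3]{And}, the polarized variety $Y$ is a fiber of a smooth
projective family over a smooth connected variety $S$ with submersive period map.
Let $\mathcal D$ be the period domain of $h^\perp$. After a finite \'etale cover of
$S$, the period map takes values in $\Gamma\backslash\mathcal D$ for a neat
arithmetic group $\Gamma$. It is algebraic by Borel's theorem \cite{Bor}, and it
is dominant.

The plane $I$ defines a boundary curve in the Baily--Borel compactification of
$\Gamma\backslash\mathcal D$. Choose a point of that boundary curve, and an
irreducible curve through it whose generic point is in the image of $S$. A finite
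cover of a dense open subset of this curve maps to $S$. We obtain a projective
degeneration whose period tends to the chosen boundary point. The logarithm of its
monodromy on $H^2$ is a nonzero element of $\bigwedge^2I\subset\so(H^2)$; see
\cite[Chapter III]{AMRT}. So the degeneration has Type II.

By assumption, its monodromy has nilpotency index $i$ on $H^{2i}$ for
$0\leq i\leq n$. By Remark~\ref{rem:complex}, this says that
$\max(\lambda_1+\lambda_2)=i$ on $H^{2i}$. Corollary~\ref{cor:index} gives
$\nu(N_{\ell,2i})=i$ for every prime $\ell$.
\end{proof}

\end{document}
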